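\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\renewcommand{\baselinestretch}{1.15}

\newtheorem{lem}{Lemma}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newcommand{\proof}{\noindent{\bf Proof. }}

\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\xw}{\mathsf w}
\newcommand{\xb}{\mathsf b}
\newcommand{\xe}{\mathsf e}
\newcommand{\xm}{\mathsf m}
\newcommand{\x}{\mathsf x}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\xrightarrow[n]{(d)}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\begin{center}
{\Large\bf A folding proof of the invariance principle for Bernoulli\\ trajectories with a prescribed number of peaks}
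\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider a Bernoulli walk, bridge, excursion or meander with a prescribed number of peaks. Labarbe and Marckert proved that the rescaled trajectory and the centered counting process of its peaks converge jointly to the corresponding Brownian process and an independent Brownian bridge. We give a short proof of this theorem under the same hypothesis. The trajectory is coded by a binary word, which is then folded in two. The difference of the two halves gives an ordinary walk, bridge, excursion or meander, with no constraint on its peaks, and their sum is a shuffled list of $0$'s, $1$'s and $2$'s. Given the length of the first object, the two are exactly independent. One argument then covers the four families and all the regimes.
\end{abstract}

\section{Introduction}

For $n\geq 0$, let $\W_n$ be the set of trajectories $S=(S(i))_{0\leq i\leq n}$ with $S(0)=0$ and with steps equal to $+1$ (written $u$) or $-1$ (written $d$). The bridges, meanders and excursions form the subsets
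\[
\B_n=\{S\in\W_n: S(n)=0\},\qquad \M_n=\{S\in\W_n: S\geq 0\},\qquad \E_n=\B_n\cap\M_n .
\]
The letter $\X$ will stand for any of $\W,\B,\E,\M$, and $\x\in\{\xw,\xb,\xe,\xm\}$ for the corresponding process on $[0,1]$: the standard Brownian motion, bridge, excursion or meander. Lengths of bridges and excursions are always even. Functions defined on consecutive integers are extended by linear interpolation, and $C[0,1]$ carries the uniform norm.

From the classical values $\#\W_m=2^m$, $\#\B_{2m}=\binom{2m}{m}$, $\#\E_{2m}=\frac1{m+1}\binom{2m}{m}$ and $\#\M_m=\binom{m}{\floor{m/2}}$, we retain only that
\begin{equation}\label{four}
\#\X_{m+2}/\#\X_m\longrightarrow 4\qquad\textrm{as } m\to+\infty .
\end{equation}
When peaks are ignored, the limits of the four families have long been known.

\begin{theo}\label{classic}
If $Z$ is uniform on $\X_m$, then $(Z(mt)/\sqrt m)_{t\in[0,1]}$ converges in distribution to $\x$ in $C[0,1]$ as $m\to+\infty$.
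\end{theo}

This is due to Donsker for $\xw$ (see \cite{BIL}), Liggett \cite{LIG} for $\xb$, Kaigh \cite{KAI} for $\xe$, and Iglehart \cite{IGL} and Bolthausen \cite{BOL} for $\xm$. (One passes from non-negative to strictly positive trajectories by adding a first step $u$ and, for excursions, a last step $d$.)

A peak of $S\in\W_n$ is a time $i\in\{1,\dots,n-1\}$ such that step $i$ is $u$ and step $i+1$ is $d$. Let $\Lambda_i$ be the number of peaks in $\{0,\dots,i\}$. We write $\X_n^{(k)}$ for the set of elements of $\X_n$ with $k$ peaks, and $\PP_n^{\x,(k)}$ for the uniform law on this set. Let $(\K_n)$ be a sequence of integers such that
\[
(H)\qquad\qquad \K_n\to+\infty\quad\textrm{ and }\quad n/2-\K_n\to+\infty .
\]
Put $p_n=2\K_n/n$, $\beta_n=\sqrt{n(1-p_n)/p_n}$, $\gamma_n=\sqrt{np_n(1-p_n)}=p_n\beta_n$, and, for $t\in[0,1]$,
\[
s_n(t)=\frac{S(nt)}{\beta_n},\qquad \lambda_n(t)=2\,\frac{\Lambda_{nt}-t\K_n}{\gamma_n}.
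\]
The aim of this note is a new proof of the main result of \cite{LM}.

\begin{theo}[Labarbe \& Marckert]\label{main}
Assume $(H)$ and let $\x\in\{\xw,\xb,\xe,\xm\}$. Under $\PP_n^{\x,(\K_n)}$,
\[
(s_n,\lambda_n)\dd(\x,\widehat{\xb})\qquad\textrm{in } C[0,1]^2,
\]
where the Brownian bridge $\widehat{\xb}$ and the process $\x$ are independent.
\end{theo}

Having $\K_n$ peaks may be exponentially unlikely, so Theorem \ref{classic} says nothing directly about $S$. We will apply it to another trajectory, the \emph{skeleton}, which has about $\gamma_n^2$ steps and on which the conditioning has disappeared. The only other limit theorem we use is the textbook one for sampling without replacement (Theorem \ref{urn}), which produces $\widehat{\xb}$. The independence of $\x$ and $\widehat{\xb}$ comes from an exact product structure at finite $n$ (Proposition \ref{split}).

\subsubsection*{Relation with earlier work}

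The proof in \cite{LM} enumerates pieces of trajectories according to their endpoints, peaks and extreme steps, and deduces multidimensional local limit theorems. It then proves tightness separately for each family, by exponential inequalities, comparisons of conditional laws and path transformations. None of these steps is needed below. In exchange we take Theorem \ref{classic} as known, whereas \cite{LM} recovers it as a corollary.

Later works treat more general random trees, and so concern the excursion case. Th\'evenin \cite{THE} studies the counting process of the leaves when their number is not prescribed. Kortchemski \& Marzouk \cite{KM} prescribe it and obtain the limit of the \L ukasiewicz path, by separating and reshuffling its negative steps. Kargin \cite{KAR} obtains the limit of the contour process when the number of leaves is $\alpha n+O(1)$; he too relies on the invariance principle for exchangeable variables of \cite{BIL}. To our knowledge, the only earlier proof of the whole of Theorem \ref{main} is the original one.

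Our combinatorial ingredients are adaptations of classical ones. Decomposition \eqref{dec} is used in \cite{LM} to count $\W_n^{(k)}$ and $\B_n^{(k)}$, and it is standard to code a path by the two sequences of coordinates of its turns (see Krattenthaler \cite{KRA}). For excursions, the folded word is essentially the two-colored Motzkin path of Delest \& Viennot \cite{DV}. Erasing the level steps of such a path is the usual way to prove Touchard's identity (see Shapiro \cite{SHA}). For uniform Motzkin paths, a splitting of the limit into an excursion and an independent Gaussian process appears in Bryc \& Wang \cite{BW}. What we add is a form of the coding that suits the four families, and the remark that it yields Theorem \ref{main}.

\section{Combinatorial facts: folding the trajectories}

Let $\omega=\omega_1\cdots\omega_\ell$ be a word on $\{0,1\}$ with $r$ letters $1$. For $0\leq y\leq \ell$, let $L(y)$ be the number of $1$'s among its first $y$ letters, and $R(y)$ the number of $1$'s among its last $y$ letters. Thus
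\begin{equation}\label{sym}
L(y)+R(\ell-y)=r .
\end{equation}
Set $N=\floor{\ell/2}$, and fold the word by pairing $\omega_i$ with $\omega_{\ell+1-i}$ for $1\leq i\leq N$. When $\ell$ is odd, the central letter stays alone. Define
\[
c_i=\omega_i+\omega_{\ell+1-i},\qquad C(i)=c_1+\dots+c_i,\qquad V(i)=\#\{j\leq i: c_j=1\},\qquad M=V(N).
\]
The difference $\omega_i-\omega_{\ell+1-i}$ equals $\pm1$ if $c_i=1$, and $0$ otherwise. The non-zero differences, taken in order, are the steps of a trajectory $Z\in\W_M$, which we call the \emph{skeleton} of $\omega$. On $[0,N]$ we have
\begin{equation}\label{fold}
L-R=Z\circ V\qquad\textrm{and}\qquad L+R=C .
\end{equation}
In particular, $Z$ is a bridge iff $L(N)=R(N)$, and a meander iff $L\geq R$ on $[0,N]$. We denote by $\A^{\x}(\ell,r)$ the set of words of length $\ell$, with $r$ letters $1$, whose skeleton belongs to the family $\X$. (The trajectory of length $0$ belongs to all four families.)

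\subsection{A correspondence between trajectories and words}

For $S\in\W_n$, let $U(i)$ and $D(i)$ be the numbers of steps $u$ and $d$ among the first $i$ steps.

\begin{pro}\label{code}
Let $1\leq k<n/2$, and set
\[
(\ell,r)=\left\{\begin{array}{ll}
(n+1,\,2k+1)&\textrm{if }\x=\xw,\\
(n,\,2k)&\textrm{if }\x\in\{\xb,\xm\},\\
(n-2,\,2k-2)&\textrm{if }\x=\xe.
\end{array}\right.
\]
There is a bijection $S\mapsto\omega$ from $\X_n^{(k)}$ onto $\A^{\x}(\ell,r)$ such that, for every $i\in\{0,\dots,n\}$,
\begin{equation}\label{link}
|L(D(i))-\Lambda_i|\leq 4\qquad\textrm{and}\qquad |R(U(i))-\Lambda_i|\leq 4 .
\end{equation}
\end{pro}

\proof A sequence of steps with no factor $ud$ has the form $d^au^b$. Hence the elements of $\W_n^{(k)}$ are written uniquely as
\begin{equation}\label{dec}
S=d^{a_0}u^{b_0}\,(ud)\,d^{a_1}u^{b_1}\,(ud)\cdots(ud)\,d^{a_k}u^{b_k},
\end{equation}
where the $2k+2$ exponents are arbitrary non-negative integers with sum $n-2k$. Associate with $S$ the word
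\[
\omega^*=0^{a_0}\,1\,0^{a_1}\,1\cdots1\,0^{a_k}\ \underline{1}\ 0^{b_k}\,1\cdots1\,0^{b_1}\,1\,0^{b_0}.
\]
This is a bijection onto the words of length $n+1$ with $2k+1$ letters $1$. Read from the left up to the underlined letter, $\omega^*$ lists the steps $d$ of $S$, with a $1$ for those leaving a peak. Read from the right, it lists the steps $u$, with a $1$ for those reaching a peak. For this word, therefore, $L(D(i))\in\{\Lambda_i-1,\Lambda_i\}$ and $R(U(i))=\Lambda_i$.

In each case, $\omega$ is obtained from $\omega^*$ by erasing at most three letters. Each erasure changes $L(y)$ and $R(y)$ by at most $1$, which gives \eqref{link}. (Note that $U(i),D(i)\leq\ell$; for excursions this follows from $n/2\leq n-2$.)

\medskip\noindent$\bullet$ Case $\x=\xw$. Take $\omega=\omega^*$.

\medskip\noindent$\bullet$ Case $\x=\xb$. The trajectory $S$ is a bridge iff $\sum a_j=\sum b_j$, that is, iff the underlined letter is central. Erasing it gives exactly the words of length $n$ with $k$ letters $1$ in each half. These form $\A^{\xb}(n,2k)$.

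\medskip\noindent$\bullet$ Case $\x=\xm$. Looking at the height of $S$ after each block $d^{a_j}$, we see that $S$ is a meander iff $a_0=0$ and
\begin{equation}\label{pos}
a_1+\dots+a_j\leq b_0+\dots+b_{j-1}\qquad\textrm{for }1\leq j\leq k .
\end{equation}
The condition $a_0=0$ means that $\omega^*$ begins with a $1$. Erasing this letter leaves an arbitrary word $\omega$ of length $n$ with $2k$ letters $1$. For this word, $L$ and $R$ first reach the level $j\leq k$ at times $j+a_1+\dots+a_j$ and $j+b_0+\dots+b_{j-1}$. So \eqref{pos} says that $L$ reaches each level $j\leq k$ no later than $R$.

This is equivalent to $L\geq R$ on $[0,N]$, that is, to $\omega\in\A^{\xm}(n,2k)$. Indeed, if $L\geq R$ on $[0,N]$, then $L\geq R$ everywhere, since by \eqref{sym} the function $L-R$ is invariant under $y\mapsto\ell-y$. Conversely, suppose that $L(y)<R(y)$ for some integer $y\leq N$. Since $L(y)+R(y)\leq 2k$, the level $j=L(y)+1$ is at most $k$, and $R$ reaches it strictly before $L$.

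\medskip\noindent$\bullet$ Case $\x=\xe$. A meander is an excursion iff both sides of \eqref{pos} equal $n/2-k$ for $j=k$. For the word of the previous case, this means that $L$ and $R$ both first reach $k$ at time $n/2$. Equivalently, the skeleton ends at $0$ and the two central letters are $1$'s. Erasing these two letters does not change the skeleton, and gives exactly the words of $\A^{\xe}(n-2,2k-2)$.~$\Box$

\medskip
For example, the excursion $S=u(ud)u(ud)dd$ gives $\omega^*=1100\underline{1}1010$, then $\omega=100010$, and finally $c=(1,1,0)$ and $Z=ud$.

\subsection{Distribution of the folded word}

Let $\omega$ be uniform on $\A^{\x}(\ell,r)$, and put $\pi(m)=\PP(M=m)$. We say that $m$ is \emph{possible} if $\pi(m)>0$.

\begin{pro}\label{split}
Let $m$ be possible. Given $M=m$, the skeleton $Z$ and the sequence $c=(c_1,\dots,c_N)$ are independent, $Z$ is uniform on $\X_m$, and $c$ is a uniform permutation of a deterministic list. Moreover, $m-2$ is possible if $m\geq2$, and
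\begin{equation}\label{ratio}
\frac{\pi(m+2)}{\pi(m)}=\frac{\floor{\frac{r-m}2}\floor{\frac{\ell-r-m}2}}{(m+1)(m+2)}\ \frac{\#\X_{m+2}}{\#\X_m}.
\end{equation}
\end{pro}

\proof A word is determined by $c$, by $Z$ and, if $\ell$ is odd, by its central letter. Outside the $m$ pairs with $c_i=1$, there remain $r-m$ letters $1$ and $\ell-r-m$ letters $0$. Each of these, except the central letter, is paired with an equal letter. Hence $m$ determines the central letter (by parity), and $c$ has $\floor{\frac{r-m}2}$ entries $2$ and $\floor{\frac{\ell-r-m}2}$ entries $0$. Any ordering of the entries of $c$ can be combined with any $Z\in\X_m$, which proves the first assertion.

The possible values are thus the integers $0\leq m\leq\min(r,\ell-r)$ such that $\X_m\neq\varnothing$ and, when $\ell$ is even, $r-m$ is even. For these values, $\pi(m)$ is proportional to
\[
\frac{N!}{m!\,\floor{\frac{r-m}2}!\,\floor{\frac{\ell-r-m}2}!}\ \#\X_m ,
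\]
and the other assertions follow.~$\Box$

\section{Asymptotics and proof of the theorem}

We start with the invariance principle for sampling without replacement, due to Ros\'en \cite{ROS}. The following statement is Billingsley \cite[Theorem 24.1]{BIL} in the special case of bounded lists.

\begin{theo}\label{urn}
For each $n$, let $(\xi_1,\dots,\xi_N)$, with $N=N_n$, be a uniform permutation of a deterministic list of numbers in $[0,2]$. Put $T(i)=\xi_1+\dots+\xi_i$ and $\sigma_n^2=\sum_i\xi_i^2-T(N)^2/N$. If $\sigma_n\to+\infty$, then $\big((T(Nt)-tT(N))/\sigma_n\big)_{t\in[0,1]}$ converges in distribution in $C[0,1]$ to a Brownian bridge.
\end{theo}

We also use the usual fact on time changes, which follows by bounding the difference by the modulus of continuity:
\begin{itemize}
\item[$(T)$] if $(\varphi_n)$ is tight in $C[0,1]$, and if random continuous maps $\theta_n:[0,1]\to[0,1]$ converge uniformly in probability to a map $\theta$, then $\|\varphi_n\circ\theta_n-\varphi_n\circ\theta\|_\infty\to0$ in probability.
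\end{itemize}

From now on $(H)$ holds, $n$ is large, and $S$ has law $\PP_n^{\x,(\K_n)}$. The word $\omega$ given by Proposition \ref{code} is then uniform on $\A^{\x}(\ell,r)$, with $\ell=n+O(1)$, $r=np_n+O(1)$ and $\ell-r=n(1-p_n)$. We no longer need to distinguish between the four families. All the $O(\cdot)$ below are deterministic and uniform in $t$. By $(H)$,
\begin{equation}\label{scales}
\gamma_n^2\geq\min(\K_n,\,n/2-\K_n)\to+\infty\qquad\textrm{and}\qquad \beta_n/n\leq(2\K_n)^{-1/2}\to0 .
\end{equation}

\subsection{Length of the skeleton}

\begin{lem}\label{length}
$M/\gamma_n^2\to1$ in probability.
\end{lem}

\proof Let $\mu=r(\ell-r)/\ell$. Then $\mu\sim\gamma_n^2\to+\infty$, $\mu\leq\min(r,\ell-r)$, and $(r-\mu)(\ell-r-\mu)=\mu^2$. For a possible $m$, write the ratio \eqref{ratio} as $P(m)/Q(m)$, where
\[
P(m)=4\floor{\frac{r-m}2}\floor{\frac{\ell-r-m}2},\qquad Q(m)=4(m+1)(m+2)\frac{\#\X_m}{\#\X_{m+2}} .
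\]
We have $P(m)\leq\mu^2$ if $m\geq\mu$, and $P(m)\geq\mu^2$ if $m\leq\mu-1$. The function $Q$ does not depend on $n$, and $Q(m)\sim m^2$ by \eqref{four}. Fix $\varepsilon\in(0,1/2)$. For $n$ large, the ratio is therefore at most $(1+\varepsilon)^{-1}$ for all possible $m\geq(1+\varepsilon)\mu$, and at least $1+\varepsilon$ for all possible $m\leq(1-\varepsilon)\mu$. Applying this $h=\floor{\varepsilon\mu/2}$ times gives
\[
\pi(m)\leq(1+\varepsilon)^{-h}\times\left\{\begin{array}{ll}
\pi(m-2h)&\textrm{if } m\geq(1+2\varepsilon)\mu,\\
\pi(m+2h)&\textrm{if } m\leq(1-2\varepsilon)\mu .
\end{array}\right.
\]
Summing over $m$, we get $\PP(|M-\mu|\geq2\varepsilon\mu)\leq2(1+\varepsilon)^{-h}\to0$.~$\Box$

\subsection{Convergence of the folded word}

For $t\in[0,1]$, set
\[
f_n(t)=\frac{L(\ell t)-rt}{\gamma_n},\qquad g_n(t)=\frac{R(\ell t)-rt}{\gamma_n}.
\]

\begin{pro}\label{word}
With $\x$ and $\widehat{\xb}$ as in Theorem \ref{main},
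\[
\big((f_n-g_n)(t/2),\ (f_n+g_n)(t/2)\big)_{t\in[0,1]}\dd(\x,\widehat{\xb})\qquad\textrm{in } C[0,1]^2 .
\]
\end{pro}

\proof By Lemma \ref{length}, there is a sequence $\varepsilon_n\to0$ such that $\PP(|M/\gamma_n^2-1|\leq\varepsilon_n)\to1$. It is thus enough to prove the convergence given $M=m$, where $m=m_n\sim\gamma_n^2$ is an arbitrary sequence of possible values.

The functions $L$ and $R$ are $1$-Lipschitz, $|\ell/2-N|\leq1/2$, and $C(N)\in\{r-1,r\}$. So, by \eqref{fold}, the pair under study is within $O(1/\gamma_n)$ of
\begin{equation}\label{pair}
\left(\frac{Z(V(Nt))}{\gamma_n},\ \frac{C(Nt)-tC(N)}{\gamma_n}\right).
\end{equation}
By Proposition \ref{split}, $c$ is a uniform permutation of a deterministic list. Since $c_i^2=2c_i-\mathbf 1_{c_i=1}$,
\[
\sum_{i=1}^Nc_i^2-\frac{C(N)^2}{N}=2np_n-m-2np_n^2+O(1)=2\gamma_n^2-m+O(1)\sim\gamma_n^2 .
\]
By Theorem \ref{urn}, the second coordinate of \eqref{pair} converges to a Brownian bridge.

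Apply Theorem \ref{urn} again, now to $\xi_i=\mathbf 1_{c_i=1}$. Here $\sigma_n^2=m(1-m/N)$ is of order $m$, because $\gamma_n^2\leq n/4$ gives $m/N\leq1/2+o(1)$. It follows that $V(Nt)/m\to t$ uniformly in probability. By Proposition \ref{split} and Theorem \ref{classic}, the process $(Z(mt)/\gamma_n)_{t\in[0,1]}$ converges to $\x$, and by $(T)$ it may replace the first coordinate of \eqref{pair}. This process is independent of $c$, which gives the joint convergence to independent limits.~$\Box$

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{word}, $(f_n)$ and $(g_n)$ are tight on $[0,1/2]$. By \eqref{sym}, $f_n(1-t)=-g_n(t)$ for all $t\in[0,1]$, so both sequences are tight in $C[0,1]$.

Consider the two maps from $[0,1]$ to $[0,1]$ given by
\begin{equation}\label{theta}
\theta_n^-(t)=\frac{D(nt)}{\ell}=\frac{nt-\beta_ns_n(t)}{2\ell},\qquad
\theta_n^+(t)=\frac{U(nt)}{\ell}=\frac{nt+\beta_ns_n(t)}{2\ell}.
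\end{equation}
All the functions in \eqref{link} are $1$-Lipschitz, and $r/\ell=p_n+O(1/n)$. Hence \eqref{link} gives
\begin{align*}
\Lambda_{nt}&=p_nD(nt)+\gamma_n\,f_n(\theta_n^-(t))+O(1),\\
\Lambda_{nt}&=p_nU(nt)+\gamma_n\,g_n(\theta_n^+(t))+O(1).
\end{align*}
We have $p_n(U-D)(nt)=\gamma_ns_n(t)$ and $p_n(U+D)(nt)=2t\K_n$. Taking the difference and the sum of the two lines, we obtain
\begin{equation}\label{unfold}
s_n=f_n\circ\theta_n^--g_n\circ\theta_n^++O(1/\gamma_n),\qquad
\lambda_n=f_n\circ\theta_n^-+g_n\circ\theta_n^++O(1/\gamma_n).
\end{equation}
The first identity shows that $\|s_n\|_\infty\leq\|f_n\|_\infty+\|g_n\|_\infty+O(1/\gamma_n)$ is bounded in probability. By \eqref{scales} and \eqref{theta}, $\theta_n^-(t)$ and $\theta_n^+(t)$ then converge to $t/2$, uniformly in probability. By $(T)$ and \eqref{unfold}, the uniform distance between $(s_n,\lambda_n)$ and the pair of Proposition \ref{word} tends to $0$ in probability. Hence $(s_n,\lambda_n)\dd(\x,\widehat{\xb})$.~$\Box$

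\small
\begin{thebibliography}{99}

\bibitem{BIL} P. Billingsley, \emph{Convergence of Probability Measures}, first edition, Wiley, New York, 1968.

\bibitem{BOL} E. Bolthausen, On a functional central limit theorem for random walks conditioned to stay positive, \emph{Ann. Probab.} 4 (1976), 480--485.

\bibitem{BW} W. Bryc \& Y. Wang, Fluctuations of random Motzkin paths, arXiv:1807.10057.

\bibitem{DV} M.-P. Delest \& G. Viennot, Algebraic languages and polyominoes enumeration, \emph{Theoret. Comput. Sci.} 34 (1984), 169--206.

\bibitem{IGL} D. L. Iglehart, Functional central limit theorems for random walks conditioned to stay positive, \emph{Ann. Probab.} 2 (1974), 608--619.

\bibitem{KAI} W. D. Kaigh, An invariance principle for random walk conditioned by a late return to zero, \emph{Ann. Probab.} 4 (1976), 115--121.

\bibitem{KAR} V. Kargin, Scaling limits of slim and fat trees, arXiv:2310.11530.

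\bibitem{KM} I. Kortchemski \& C. Marzouk, Large deviation local limit theorems and limits of biconditioned trees and maps, arXiv:2101.01682.

\bibitem{KRA} C. Krattenthaler, The enumeration of lattice paths with respect to their number of turns, in \emph{Advances in Combinatorial Methods and Applications to Probability and Statistics}, Birkh\"auser, Boston, 1997, 29--58.

\bibitem{LM} J.-M. Labarbe \& J.-F. Marckert, Asymptotics of Bernoulli random walks, bridges, excursions and meanders with a given number of peaks, \emph{Electron. J. Probab.} 12 (2007), 229--261; arXiv:math/0601624.

\bibitem{LIG} T. M. Liggett, An invariance principle for conditioned sums of independent random variables, \emph{J. Math. Mech.} 18 (1968), 559--570.

\bibitem{ROS} B. Ros\'en, Limit theorems for sampling from finite populations, \emph{Ark. Mat.} 5 (1964), 383--424.

\bibitem{SHA} L. W. Shapiro, A short proof of an identity of Touchard's concerning Catalan numbers, \emph{J. Combin. Theory Ser. A} 20 (1976), 375--376.

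\bibitem{THE} P. Th\'evenin, Vertices with fixed outdegrees in large Galton--Watson trees, arXiv:1812.07365.

\end{thebibliography}

\end{document}
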